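\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\exit}{\mathrm{exit}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\Sync}{\mathsf{S}}
\newcommand{\Anch}{\mathsf{A}}
\newcommand{\Part}[1]{\par\smallskip\noindent\textit{#1.}\ }

\begin{document}

\title{Internal Pattern Matching for Arbitrary Fragments:\\ Constant Query Time in Near-Linear Space}
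\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How quickly can we tell whether one fragment $x$ of a text occurs in another fragment $y$? For a text of length $n$, constant time and linear space are known to suffice when $|y|=\Oh(|x|)$. For arbitrary fragments, the known solutions use orthogonal range searching. They take $\Oh(\log^{\epsilon} n)$ time with $\Oh(n)$ words, $\Oh(\log\log n)$ time with $\Oh(n\log\log n)$ words, and constant time with $\Oh(n^{1+\epsilon})$ words. The underlying range queries require $\Omega(\log\log n)$ time in near-linear space.

We show that the string problem escapes this lower bound. Given any two fragments $x$ and $y$, we find an occurrence of $x$ in $y$, or report that there is none,
\begin{itemize}
\item in $\Oh(1)$ time using $\Oh(n\log^{\epsilon} n)$ words, for any constant $\epsilon>0$, or
\item in $\Oh(\log\log\log n)$ time using $\Oh(n)$ words.
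\end{itemize}
These are the two ends of a single tradeoff. The queries are deterministic, the bounds are worst-case and independent of the alphabet size, and every further occurrence is reported within the same time. In particular, finding some occurrence is strictly easier than finding the leftmost one.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{internal query} is a question about fragments of a fixed text $T[0\dd n)$, each specified by its two endpoints. The input occupies a constant number of machine words, so one can hope for constant query time however long the fragments are. The classical example is the longest common extension query~\cite{LV88}, which in particular tests two fragments for equality.

The next natural question is the internal version of pattern matching: does a fragment $x$ occur in a fragment $y$, and where? It has been studied along two lines.
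\begin{itemize}
\item Kociumaka, Radoszewski, Rytter, and Wale\'n~\cite{KRRW24} find all occurrences in constant time and optimal space when $|y|<2|x|$. Their structure is now a standard tool, used for period queries, substring compression, and approximate pattern matching~\cite{KRRW24,CKW20}. For a longer $y$ it takes $\Oh(|y|/|x|)$ time, even if there is nothing to report.
\item Keller, Kopelowitz, Landau Feibish, and Lewenstein~\cite{KKFL14} allow arbitrary lengths. They reduce the problem to range successor queries on the points formed by the text positions and their lexicographic ranks. Table~\ref{tab:results} lists the resulting bounds.
\end{itemize}
The two solutions are incomparable, as noted in~\cite{KRRW24}, and faster range searching cannot unite them. Even planar range emptiness in rank space requires $\Omega(\log\log n)$ time with $n\log^{\Oh(1)}n$ space~\cite{PT06,CLP11}. The same bound holds for finding the \emph{leftmost} occurrence of $x$ in $y$ (Remark~\ref{rm:leftmost}). To our knowledge, no structure of this size was known to decide in $o(\log\log n)$ time whether an occurrence exists. This leaves the following question:

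\begin{center}
\emph{Can internal pattern matching be solved in constant time and near-linear space\\ with no restriction on the lengths of the fragments?}
\end{center}

\paragraph{Our Results}
We answer this question affirmatively, for the following search version of the problem.

\begin{framed}
\noindent\textsc{Indexing for Occurrence Queries}
\begin{description}
\item[Input:] A text $T[0\dd n)$ over an integer alphabet.
\item[Output:] A data structure that, given any fragments $x$ and $y$ of $T$, returns the starting position of some occurrence of $x$ in $y$, or reports that none exists.
\end{description}
\end{framed}

\begin{theorem}[Main result]\label{th:main}
For every text of length $n$ and every parameter $2\le B\le\log n$, there is a data structure of $\Oh(nB)$ words that answers occurrence queries in $\Oh(1+\log\log_B\log n)$ worst-case time. In particular, the query time is $\Oh(1)$ with $\Oh(n\log^{\epsilon}n)$ words, for any constant $\epsilon>0$, and $\Oh(\log\log\log n)$ with $\Oh(n)$ words.
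\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Space (words) & Query time & Reference\\
\midrule
$\Oh(n/\log_\sigma n)$ & $\Oh(|y|/|x|)$ & \cite{KRRW24}\\
$\Oh(n)$ & $\Oh(\log^{\epsilon}n)$ & \cite{KKFL14,NN12}\\
$\Oh(n\log\log n)$ & $\Oh(\log\log n)$ & \cite{KKFL14,Zho16}\\
$\Oh(n^{1+\epsilon})$ & $\Oh(1)$ & \cite{KKFL14,CIK12}\\
\midrule
$\Oh(n)$ & $\Oh(\log\log\log n)$ & Theorem~\ref{th:main}\\
$\Oh(n\log^{\epsilon}n)$ & $\Oh(1)$ & Theorem~\ref{th:main}\\
\bottomrule
\end{tabular}
\caption{Tradeoffs for deciding whether $x$ occurs in $y$, for arbitrary fragments of a text over an alphabet of size $\sigma$.}\label{tab:results}
\end{table}

We achieve constant time and $\Oh(n)$ space simultaneously only for $|x|\ge c\log^3 n$, where $c$ is a constant (Proposition~\ref{pr:long}). Doing so for all lengths remains open; Remark~\ref{rm:3d} describes an obstacle. We do not optimize the construction time, which is polynomial.

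\paragraph{Beyond a Single Occurrence}
Repeated queries report all $\mathit{occ}$ occurrences of $x$ in $y$ (Corollary~\ref{cr:report}). With $\Oh(n\log^{\epsilon}n)$ words, this takes the optimal $\Oh(1+\mathit{occ})$ time.

If the pattern is instead given explicitly as a string of length $m$, the problem is the \emph{position-restricted substring searching} of M\"akinen and Navarro~\cite{MN06}. Bille and G{\o}rtz~\cite{BG14} solve it in $\Oh(m+\mathit{occ})$ time with $\Oh(n\log^{\epsilon}n)$ words, where the $m$ term pays for an $\Oh(\log\log n)$-time search on all but the shortest patterns. In linear space, range reporting~\cite{CLP11} gives $\Oh(m+(1+\mathit{occ})\log^{\epsilon}n)$ time. We improve the latter bound to $\Oh(m+(1+\mathit{occ})\log\log\log n)$.

\paragraph{Related Work}
Gawrychowski, Lewenstein, and Nicholson~\cite{GLN14} showed that weighted ancestor queries in suffix trees avoid the predecessor lower bound. They applied this to cross-document pattern matching~\cite{KKNS14}, the case where $y$ is one of several disjoint documents fixed in advance. We use their structure. We also follow them in grouping substrings by the logarithm of their number of occurrences, a quantity that is monotone along suffix links.

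Our main subroutine returns the $k$th leftmost occurrence of a substring. For an arbitrary sequence of strings in place of the suffixes of a text, this is the prefix select query of Kempa and Kociumaka~\cite{KK23}. It generalizes ball inheritance~\cite{CLP11,KK26}, which requires $\Omega(\log\log n/\log\log\log n)$ time in linear space~\cite{GL16}. Our bound is lower because we exploit the overlaps between suffixes. The recursion on blocks that we use for this comes from the compressed suffix array of Grossi and Vitter~\cite{GV05}.

Section~\ref{sec:aux} adapts ideas from weak prefix search~\cite{BBPV10} and from range successor queries on multiary wavelet trees~\cite{FMMN07,YHW11}. For long patterns we use synchronizing sets~\cite{KK19} together with anchors at Lyndon roots, as in~\cite{CKPR21}. Searching for an anchor by its left context, right context, and position is the approach of~\cite{BCS24}, where the search is a three-dimensional range query.

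\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} collects notation and known tools, and Section~\ref{sec:overview} outlines the construction. Sections~\ref{sec:select} and~\ref{sec:aux} develop its components. Section~\ref{sec:occ} combines them into a proof of Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Logarithms are binary unless a base is given, and $[i\dd j]$, $[i\dd j)$, $(i\dd j]$ denote integer intervals. Strings are indexed from $0$. A fragment $S[i\dd j)$ with $i\ge j$ is the empty string $\varepsilon$. For a string $S$ of length $N$, let
\[
\Occ_S(Y)=\{t\in[0\dd N): Y\text{ is a prefix of }S[t\dd N)\}.
\]
We omit the subscript when $S=T$. The \emph{rank} of the $k$th smallest element of a set is $k$.

The smallest period of $Y$ is denoted $\per(Y)$. We use three standard facts, the last of which follows from the periodicity lemma~\cite{FW65}.
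\begin{itemize}
\item If two fragments with period $p$ overlap in at least $p$ positions, then their union has period $p$.
\item If $p=\per(Y)$, then the $p$ rotations of $Y[0\dd p)$ are distinct.
\item Every substring of $Y$ of length at least $2\,\per(Y)$ has smallest period $\per(Y)$.
\end{itemize}

\subsection{Model of Computation}

We work in the word RAM with words of $\Theta(\log n)$ bits. A \emph{key} is an integer of $\Oh(\log n)$ bits. By appending new symbols, we may assume that $n=2^L$ for a sufficiently large integer $L$ and that the last symbol of $T$ is unique. By rounding down, we may assume that $B\in[2\dd L]$ is a power of two. Throughout the paper,
\[
J=\min\{j\in\mathbb{Z}: B^j>L\}\qquad\text{and}\qquad h=\lceil\log J\rceil .
\]
Thus $J\ge2$ and $J\log B\le2\log L$, and our target query time is $\Oh(h)$.

\subsection{Suffix Trees and Internal Queries}

If the last symbol of a length-$N$ string $S$ is unique, then its suffix tree has $N$ leaves and at most $2N$ nodes. The \emph{locus} of a substring $Y$ is the highest node whose label has $Y$ as a prefix. The leaves below it correspond to $\Occ_S(Y)$.

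\begin{theorem}[\cite{GLN14}]\label{th:locus}
There is a structure of $\Oh(n)$ words that returns the locus of any fragment of $T$ in $\Oh(1)$ time.
\end{theorem}

\begin{theorem}[\cite{KRRW24}]\label{th:ipm}
There is a structure of $\Oh(n)$ words that, given fragments $x,y$ of $T$ with $|y|<2|x|$, returns in $\Oh(1)$ time all occurrences of $x$ in $y$ as one arithmetic progression.
\end{theorem}

\subsection{Integer Data Structures}

\begin{theorem}\label{th:tools}
Each of the following structures answers queries in $\Oh(1)$ worst-case time. The space bounds exclude $\Oh(1)$ words per instance and shared lookup tables of $o(n)$ words.
\begin{enumerate}
\item\label{it:dict} \emph{Dictionaries~\cite{FKS84}.} A set of $k$ keys with $\Oh(1)$-word values can be stored in $\Oh(k)$ words, supporting membership and lookup.
\item\label{it:retr} \emph{Retrieval, via minimal perfect hashing~\cite{HT01}.} A function from $k$ keys to values of $t\ge1$ bits can be stored in $\Oh(kt)$ bits. On any other key the answer is arbitrary.
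\item\label{it:any} \emph{One-dimensional range search~\cite{ABR01}.} A set of $k$ keys can be stored in $\Oh(k)$ words so that we can find some key in a given interval, or report that there is none.
\item\label{it:rank} \emph{Rank and select~\cite{Cla96,FMMN07}.} A bitvector of length $k$ can be stored in $\Oh(k)$ bits, and a sequence of length $k\in[n\dd n^2]$ over an alphabet of size $f\in[2\dd L]$ in $\Oh(k\log f)$ bits, so that we can count the occurrences of a symbol in a prefix and locate its $j$th occurrence.
\item\label{it:ef} \emph{Elias--Fano codes~\cite{Eli74,GV05}.} A nonempty set of $k$ integers from a range of size $U\le n$ can be stored in $\Oh(k+k\log(U/k))$ bits, supporting access by rank.
\item\label{it:small} \emph{Indexes of small sets~\cite[Lemma~3.3]{GORR09}.} A sorted array of $k\le L^2$ integers from $[0\dd n]$ has an index of $\Oh(k\log L)$ bits that counts the entries smaller than a given integer while reading $\Oh(1)$ entries of the array.
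\end{enumerate}
\end{theorem}

\subsection{String Synchronizing Sets}

\begin{theorem}[\cite{KK19}]\label{th:sss}
For every $\tau\in[1\dd n/2]$, there is a set $\Sync\subseteq[0\dd n-2\tau]$ of size $\Oh(n/\tau)$ with the following properties.
\begin{enumerate}
\item \emph{Consistency:} if $i\in\Sync$ and $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, then $j\in\Sync$.
\item \emph{Density:} for $i\in[0\dd n-3\tau+1]$, we have $\Sync\cap[i\dd i+\tau)=\emptyset$ if and only if $\per(T[i\dd i+3\tau-1))\le\tau/3$.
\end{enumerate}
\end{theorem}

\section{Technical Overview}\label{sec:overview}

We write a query as a fragment $X=T[i\dd i+m)$ with $m\ge1$ and an interval $[l\dd r]\subseteq[0\dd n-m]$ of allowed starting positions. The task is to find an element of $\Occ(X)\cap[l\dd r]$. We must do so without computing the rank of $l$ or $r$ in $\Occ(X)$, since that is a predecessor search. We call $X$ \emph{short} if $m<6L^3$ and \emph{long} otherwise.

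\paragraph{Short Patterns}
We designate certain substrings as \emph{heads}, so that every $X$ has a prefix $Y$ that is a head and is not much more frequent than $X$. A query first finds \emph{any} occurrence of $Y$ in $[l\dd r]$, together with its rank in the sorted list $\Occ(Y)$. It then moves along this list to the nearest occurrence of $X$ on each side. If $X$ occurs in $[l\dd r]$, then one of these two neighbors lies in $[l\dd r]$. The move is fast because few short patterns share a head, so it is a search in a sequence over a small alphabet.

The lists of all heads may contain nearly $nL$ entries in total. In linear space we can therefore spend only a few bits per entry, and we cannot store the positions themselves. Section~\ref{sec:aux} implements both steps within this budget, assuming that an entry can be decoded from its rank.

\paragraph{Decoding an Entry}
We cut the text into blocks of length $b$ and trim an occurrence \emph{on both sides} to block boundaries. The result is an occurrence in a text that is $b$ times shorter. Its new rank can be encoded in a number of bits governed by how much the logarithm of the frequency grows under trimming. These increases telescope, and the whole step costs $\Oh(b)$ words per symbol of the current text. Once the text has shrunk by a factor $g$, we can thus afford blocks of length about $B\sqrt g$. The factor $g$ grows doubly exponentially, and after $\Oh(h)$ steps the lists can be stored explicitly.

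\paragraph{Long Patterns}
For patterns of length $\Theta(\tau)$, it suffices to search among $\Oh(n/\tau)$ anchors. Each anchor can then be stored many times. This lets us replace the conditions on its left and right contexts by a constant number of equality tests, after which only a one-dimensional range search remains.

\section{Selection in Occurrence Lists}\label{sec:select}

In this section, $S$ is a string of length $N\le n$ whose last symbol is unique.

\subsection{Problem Definition}

\begin{definition}[Levels and heads]\label{def:head}
For a substring $Y$ of $S$, let $\phi(Y)=\log|\Occ_S(Y)|$. For an integer $\lambda\ge1$, the \emph{$\lambda$-level} of $Y$ is $\lfloor\phi(Y)/\lambda\rfloor$. We call $Y$ a \emph{$\lambda$-head} if every proper prefix of $Y$ has a larger $\lambda$-level. We write $\head_\lambda(X)$ for the shortest prefix of $X$ that has the same $\lambda$-level as $X$. This prefix, which may be empty, is a $\lambda$-head.
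\end{definition}

We give the $1$-heads of $S$ consecutive integer identifiers. A \emph{selection query} on $S$ takes the identifier of a $1$-head $Y$ and an integer $k\in[1\dd|\Occ_S(Y)|]$, and returns the element of rank $k$ in $\Occ_S(Y)$.

\subsection{Combinatorial Properties}

\begin{lemma}\label{lm:heads}
For every integer $\lambda\ge1$:
\begin{enumerate}
\item every substring $X$ satisfies $|\Occ_S(\head_\lambda(X))|<2^\lambda|\Occ_S(X)|$;
\item every $\lambda$-head is a $1$-head, and there are at most $2N$ of the latter;
\item the sets $\Occ_S(Y)$ of all $\lambda$-heads $Y$ have total size at most $N(1+L/\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equal $\lambda$-levels mean that the values of $\phi$ differ by less than $\lambda$, which gives the first claim. Different $\lambda$-levels imply different $1$-levels, so every $\lambda$-head is a $1$-head. If two distinct strings have the same locus, then one is a proper prefix of the other and they have the same occurrences, so the longer one is not a head. Hence distinct heads have distinct loci. Finally, the $\lambda$-heads occurring at a fixed position have distinct $\lambda$-levels, all between $0$ and $L/\lambda$.
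\end{proof}

The next lemma bounds the total effect of trimming all fragments to block boundaries. For $t,e\in[0\dd N]$, write $\phi(t,e)=\phi(S[t\dd e))$.

\begin{lemma}\label{lm:telescope}
Let $b$ divide $N$, and put $t^+=b\lceil t/b\rceil$ and $e^-=b\lfloor e/b\rfloor$. Then
\[
\sum_{t=0}^{N}\sum_{e=0}^{N}\bigl(\phi(t^+,e^-)-\phi(t,e)\bigr)\le 2b(N+1)L,
\]
and every term of the sum is nonnegative.
\end{lemma}
\begin{proof}
Deleting the first or last symbol of a string does not decrease its number of occurrences. Thus $\phi(t,e)$ is nondecreasing in $t$, nonincreasing in $e$, and lies between $0$ and $L$. Split each term into two nonnegative parts:
\[
\bigl(\phi(t^+,e^-)-\phi(t,e^-)\bigr)+\bigl(\phi(t,e^-)-\phi(t,e)\bigr).
\]
Fix $e$. The first part is the sum of the increments $\phi(s+1,e^-)-\phi(s,e^-)$ over $s\in[t\dd t^+)$. Each $s$ is used by fewer than $b$ values of $t$, and all the increments together add up to at most $L$. Hence the first parts sum to at most $bL$ over all $t$. Symmetrically, for fixed $t$, the second parts sum to at most $bL$ over all $e$.
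\end{proof}

\subsection{Problem Reduction}

\begin{proposition}\label{pr:step}
Let $b\ge2$ divide $N$, and let $S'$ be the string of length $N/b$ whose symbols are the blocks $S[jb\dd(j+1)b)$. There is a structure of $\Oh(bN)$ words that answers a selection query on $S$ using $\Oh(1)$ time and at most one selection query on $S'$.
\end{proposition}
\begin{proof}
The last symbol of $S'$ is unique, so selection queries on $S'$ are defined. For a $1$-head $Y$ of $S$ and $d\in[0\dd b)$, define the \emph{group}
\[
G_{Y,d}=\{t\in\Occ_S(Y): t^+-t=d\}.
\]
For $t\in G_{Y,d}$, the trimmed string $S[t^+\dd(t+|Y|)^-)$ depends only on $Y$ and $d$. It equals $Y[d\dd d+b\lfloor(|Y|-d)/b\rfloor)$ if $|Y|\ge d+b$, and it is empty otherwise. Denote it by $Z_{Y,d}$.

\Part{Components} For each $1$-head $Y$ we store the following.
\begin{enumerate}
\item The values $t^+-t$, listed in increasing order of $t\in\Occ_S(Y)$.
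\item For each $d$, a bitvector with rank support that marks $G_{Y,d}$ in this list.
\item An Elias--Fano code for each nonempty group $G=G_{Y,d}$. Let $Z=Z_{Y,d}$.
\begin{itemize}
\item If $Z=\varepsilon$, we encode the set $G\subseteq[0\dd N)$ itself.
\item Otherwise, the blocks of $Z$ form a substring $Z'$ of $S'$. Let $Y'=\head_1(Z')$, taken in $S'$. The map $t\mapsto(t+d)/b$ is strictly increasing and sends $G$ into $\Occ_{S'}(Z')\subseteq\Occ_{S'}(Y')$. We encode the ranks of the images in $\Occ_{S'}(Y')$, and we store the identifier of $Y'$.
\end{itemize}
\end{enumerate}

\Part{Space} By Lemma~\ref{lm:heads}, there are at most $2bN$ groups, so pointers and other $\Oh(1)$-word overheads take $\Oh(bN)$ words. The first two components take $\Oh(b)$ bits per list entry, or $\Oh(bNL)$ bits in total.

The code of a group $G$ has a range of size at most $2|\Occ_S(Z)|$. For $Z=\varepsilon$, this holds because $|\Occ_S(\varepsilon)|=N$. Otherwise, $|\Occ_{S'}(Y')|<2|\Occ_{S'}(Z')|\le2|\Occ_S(Z)|$. Up to a constant factor, the number of bits in the code is therefore at most
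\[
|G|+|G|\log\frac{2|\Occ_S(Z)|}{|G|}
=2|G|+|G|\log\frac{|\Occ_S(Y)|}{|G|}+\sum_{t\in G}\bigl(\phi(t^+,(t+|Y|)^-)-\phi(t,t+|Y|)\bigr).
\]
The first two terms on the right add up to at most $3|\Occ_S(Y)|$, which gives $\Oh(bNL)$ over all groups. The map $(Y,t)\mapsto(t,t+|Y|)$ is injective on pairs with $t\in\Occ_S(Y)$. Thus, over all groups, the last sums consist of distinct terms of the sum in Lemma~\ref{lm:telescope}, and they also contribute $\Oh(bNL)$. The total is $\Oh(bN)$ words.

\Part{Queries} Given $(Y,k)$, let $t$ be the desired position. We read $d=t^+-t$ from the first component, compute the rank of $t$ in $G_{Y,d}$ with the second, and access the element of that rank in the code. If $Z_{Y,d}=\varepsilon$, this element is $t$. Otherwise it is a rank $k'$, and $t=bt'-d$, where $t'$ is the answer to the query $(Y',k')$ on $S'$.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{th:select}
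There is a structure of $\Oh(nB)$ words that answers selection queries on $T$ in $\Oh(h)$ time.
\end{theorem}
\begin{proof}
Let $S_0=T$ and $\gamma_0=0$. While $2^{\gamma_j}<L$, set
\[
b_j=B\cdot2^{\lfloor\gamma_j/2\rfloor},\qquad \gamma_{j+1}=\gamma_j+\log b_j,
\]
and apply Proposition~\ref{pr:step} to $S_j$ and $b_j$, obtaining a string $S_{j+1}$ of length $n/2^{\gamma_{j+1}}$. The divisibility condition holds because all these numbers are powers of two and $2^{\gamma_{j+1}}\le L^{5/2}\le n$. Let $S_q$ be the last string. We store the sorted occurrence lists of its $1$-heads explicitly.

\Part{Space} Since $|S_q|\le n/L$, the explicit lists take $\Oh(n)$ words by Lemma~\ref{lm:heads}. Since $\gamma_j\ge j$, the reductions take space proportional to
\[
\sum_{j<q}b_j\,\frac{n}{2^{\gamma_j}}\le nB\sum_{j\ge0}2^{-j/2}=\Oh(nB).
\]

\Part{Queries} A query takes $\Oh(q)$ time. We have $\gamma_1=\log B$ and $\gamma_{j+1}\ge\gamma_j+\lfloor\gamma_j/2\rfloor+1\ge\frac32\gamma_j$. Hence $(3/2)^{q-2}\log B<\log L$, and so $q=\Oh(h)$.
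\end{proof}

\section{Auxiliary Range Queries}\label{sec:aux}

\subsection{Finding Some Element in an Interval}

\begin{proposition}\label{pr:pivot}
Consider a family of at most $2n$ subsets of $[0\dd n)$, of total size $K$, with an oracle that returns the element of a given rank in a given set. There is an index of $\Oh(KBh\log L)$ bits and $\Oh(n)$ further words that, given a set $A$ of the family and $[l\dd r]\subseteq[0\dd n)$, returns the rank in $A$ of some element of $A\cap[l\dd r]$, or reports that there is none. A query takes $\Oh(h)$ time and $\Oh(1)$ oracle calls.
\end{proposition}
\begin{proof}
Write $A[k]$ for the element of rank $k$. The \emph{samples} of $A$ are the elements whose rank is a multiple of $L^2$. For $q\ge0$, \emph{bucket} $q$ consists of the elements with ranks in $(qL^2\dd(q+1)L^2]$.

We view the dyadic subintervals of $[0\dd n)$ as the nodes of a complete binary tree, in which a node at depth $d$ has length $2^{L-d}$. A node is \emph{marked} if it contains a sample of $A$. If $A$ has a sample and $D$ is unmarked, let $\exit(D)$ be the depth of the lowest marked ancestor of $D$. For $u\in[1\dd J]$, a \emph{$u$-handle} is such an unmarked node $D$ that intersects $A$ and whose depth is a multiple of $B^{u-1}$ not exceeding $\exit(D)+B^u$. Finally, let $\low(u)$ be the largest power of two dividing $u$, and let $u^*=u-\low(u)$, as in a Fenwick tree~\cite{Fen94}.

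\Part{Components} All keys below include the identifier of the set $A$.
\begin{enumerate}
\item For each bucket, the index of Theorem~\ref{th:tools}(\ref{it:small}).
\item A dictionary of the marked nodes $[z_1\dd z_2)$, storing the numbers of samples smaller than $z_1$ and smaller than $z_2$.
\item For each $u\in[1\dd J]$, a retrieval structure that maps every $u$-handle $D$ to $\lfloor\exit(D)/B^{u^*}\rfloor\bmod B^{\low(u)}$.
\end{enumerate}

\Part{Space} The first component takes $\Oh(K\log L)$ bits and $\Oh(n)$ words. The second has at most $(L+1)K/L^2$ entries and takes $\Oh(K)$ bits. All unmarked nodes containing a fixed element have the same value of $\exit$, so each element lies in at most $B$ $u$-handles. Each power of two $2^s\le J$ equals $\low(u)$ for at most $J/2^s$ values of $u\le J$, so $\sum_{u\le J}\low(u)=\Oh(Jh)$. The third component therefore takes $\Oh(KB\cdot Jh\log B)=\Oh(KBh\log L)$ bits.

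\Part{Queries} If exactly $q$ samples are smaller than $z$, then $|A\cap[0\dd z)|$ equals $qL^2$ plus the number of elements of bucket $q$ smaller than $z$. Given $q$, the first component computes this count with $\Oh(1)$ oracle calls. This solves the problem if $A$ has no samples, so assume that it has one.

Let $D=[z_1\dd z_2)$ be a node of depth $d$ that \emph{intersects $A$}. We show how to count the samples smaller than $z_1$ and $z_2$. If $D$ is marked, the counts are in the dictionary. Otherwise it suffices to find $e=\exit(D)$. Indeed, let $D'$ be the ancestor of $D$ at depth $e$. The child of $D'$ that contains $D$ has no samples. Hence both counts equal the one stored for the left end of $D'$ if that child is the left one, and the one stored for the right end otherwise.

Let $d_u=B^u\lfloor d/B^u\rfloor$. Since $d_J=0\le e<d=d_0$, a binary search with $\Oh(h)$ dictionary lookups finds $u\in[1\dd J]$ such that $d_u\le e<d_{u-1}$. We now decrease $u$ while maintaining the following invariant: we know $E=B^u\lfloor e/B^u\rfloor$ and a $u$-handle containing $D$.
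\begin{itemize}
\item Initially $d_u\le e<d_{u-1}\le d<d_u+B^u$. Thus $E=d_u$, and the ancestor of $D$ at depth $d_{u-1}$ is a $u$-handle.
\item In one step, we retrieve the value $v$ of the handle and compute $E^*=E+vB^{u^*}=B^{u^*}\lfloor e/B^{u^*}\rfloor$. If $u^*=0$, then $e=E^*$ and we stop. Otherwise, $E^*+B^{u^*}$ is the least multiple of $B^{u^*}$ exceeding $e$. The depth of the current handle is also such a multiple, because $u^*\le u-1$. Hence $D$ has an ancestor at depth $E^*+B^{u^*}$, and this ancestor is a $u^*$-handle. We continue with $u^*$ and $E^*$.
\end{itemize}
Each step clears one bit of $u$, so there are $\Oh(h)$ steps.

Now consider the interval $[l\dd r]$. If $l<r$, take the two children of the lowest node containing both $l$ and $r$, and let $c\in(l\dd r]$ be their common endpoint. If $l=r$, take the leaf $[l\dd l+1)$ and let $c=l$. For each node taken, we run the above procedure to compute $k=|A\cap[0\dd c)|$, and we test whether $A[k]$ or $A[k+1]$ lies in $[l\dd r]$, skipping ranks that are out of range. On a node disjoint from $A$ the procedure may produce arbitrary values. It still makes $\Oh(h)$ steps, and we abandon it if a step is undefined.

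Every returned rank has been verified. Conversely, suppose that $A\cap[l\dd r]\ne\emptyset$. Then one of the nodes taken intersects $A$, and its run computes $k$ correctly. The elements $A[k]$ and $A[k+1]$ are the last one before $c$ and the first one from $c$ onward, so one of them lies in $[l\dd r]$.
\end{proof}

\subsection{Finding the Nearest Color in an Interval}

\begin{proposition}\label{pr:color}
Let $C$ be a sequence of length $K\in[n\dd n^2]$ over $F=L^{\Oh(h)}$ colors. There is a structure of $\Oh(Kh\log L)$ bits and $o(n)$ further words that, given an index $k$ and an interval $I$ of colors, finds in $\Oh(h)$ time the first index $k^+\ge k$ and the last index $k^-\le k$ with a color in $I$, whenever they exist.
\end{proposition}
\begin{proof}
Let $f=\lfloor L^{1/4}\rfloor$, and take the smallest complete $f$-ary tree whose leaves include the colors in order. It has height $\Oh(h)$. Since $h=\Oh(\log\log L)$, it has $n^{o(1)}$ nodes. For an internal node $v$, let $C_v$ be the subsequence of $C$ formed by the colors below $v$, with each color replaced by the number of the child leading to it.

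\Part{Components} For each depth, we concatenate the sequences $C_v$ into one sequence of length $K$ and record where each $C_v$ starts. We store this sequence in packed form, with rank and select support. We also cut it into blocks of $\lfloor L/(2\lceil\log f\rceil)\rfloor\ge f^2$ symbols. For each interval $I'\subseteq[0\dd f)$, a bitvector with rank and select support marks the blocks containing a symbol of $I'$. Each depth takes $\Oh(K\log L)$ bits. The bitvectors, together with a shared lookup table for searching within a block, locate the next or previous symbol from any $I'$ in any $C_v$ in $\Oh(1)$ time.

\Part{Queries} We find $k^+$ recursively, starting at the root. At a node $v$, the children whose colors all lie in $I$ form an interval $I'$, and they yield one candidate index of $C_v$ in $\Oh(1)$ time. For each child that is only partly covered by $I$, we translate the current index with a rank query, recurse, and translate the answer back with a select query. We return the smallest candidate. At most two nodes per depth are partly covered, so the time is $\Oh(h)$. The search for $k^-$ is symmetric.
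\end{proof}

\section{Occurrence Queries}\label{sec:occ}

Recall that a query consists of $X=T[i\dd i+m)$ and $[l\dd r]\subseteq[0\dd n-m]$. Let $M=6L^3$.

\subsection{The Short Patterns}

\begin{proposition}\label{pr:short}
There is a structure of $\Oh(nB)$ words that answers occurrence queries with $m<M$ in $\Oh(h)$ time.
\end{proposition}
\begin{proof}
Let $\lambda=h\lceil\log L\rceil\le L$. By Lemma~\ref{lm:heads}, the occurrence lists of the $\lambda$-heads of $T$ have total length $K=\Oh(nL/\lambda)$. Moreover, $K\ge n$, because $\varepsilon$ is a head.

For a $\lambda$-head $Y$, let $\mathcal P_Y$ be the set of substrings $X$ with $|X|<M$ and $\head_\lambda(X)=Y$. Members of $\mathcal P_Y$ of equal length have disjoint occurrence sets. Each of these sets lies in $\Occ(Y)$ and has size greater than $|\Occ(Y)|/2^\lambda$. Thus $|\mathcal P_Y|\le M2^\lambda$.

Order $\Occ(Y)$ lexicographically by the corresponding suffixes. Each $\Occ(X)$ with $X\in\mathcal P_Y$ is contiguous in this order. Cutting at both ends of all these sets leaves at most $2M2^\lambda+1=L^{\Oh(h)}$ pieces, which we number in order. The \emph{color} of an element of $\Occ(Y)$ is the number of its piece. For each $X\in\mathcal P_Y$, the set $\Occ(X)$ then consists of the elements of $\Occ(Y)$ whose colors lie in some interval $I_X$.

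\Part{Components}
\begin{enumerate}
\item The suffix tree of $T$ with the structure of Theorem~\ref{th:locus}. The locus of each short substring $X$ stores $I_X$ and the identifier of $\head_\lambda(X)$. Both depend only on the locus.
\item The structure of Theorem~\ref{th:select}.
\item The index of Proposition~\ref{pr:pivot} for the sets $\Occ(Y)$ of all $\lambda$-heads $Y$. Every $\lambda$-head is a $1$-head, so the second component serves as the oracle.
\item The structure of Proposition~\ref{pr:color} for the concatenation, over all $\lambda$-heads $Y$, of the colors of $\Occ(Y)$ listed in \emph{text order}. Each head stores the start and the length of its list.
\end{enumerate}
Since $KBh\log L=\Oh(nBL)$, the total space is $\Oh(nB)$ words.

\Part{Queries}
\begin{enumerate}
\item Find the locus of $X$, and read $I_X$ and $Y=\head_\lambda(X)$.
\item Find the rank $k$ in $\Occ(Y)$ of some element in $[l\dd r]$. If there is none, answer negatively.
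\item In the list of $Y$, find the nearest ranks $k^-\le k\le k^+$ with colors in $I_X$, ignoring results outside this list.
\item Select the elements with these ranks. Return one that lies in $[l\dd r]$, or answer negatively if neither does.
\end{enumerate}
This takes $\Oh(h)$ time, including $\Oh(1)$ selection queries. A returned position clearly belongs to $\Occ(X)\cap[l\dd r]$. Conversely, let $t$ belong to this set. Then $t\in\Occ(Y)$, so the second step succeeds. Let $k'$ be the rank of $t$ in $\Occ(Y)$. If $k'\ge k$, then $k\le k^+\le k'$. The element of rank $k^+$ thus lies between two positions of $[l\dd r]$, and hence in $[l\dd r]$. If $k'<k$, the same argument applies to $k^-$.
\end{proof}

\subsection{The Long Patterns}

\begin{lemma}[Anchors]\label{lm:anchors}
For every $\tau\in[1\dd\lfloor n/3\rfloor]$, there are a set $\Anch_\tau$ of $\Oh(n/\tau)$ positions and a structure of $\Oh(n/\tau)$ words with the following property. Given $X=T[i\dd i+m)$ with $m\ge3\tau$, the structure returns in $\Oh(1)$ time an offset $\delta\in[0\dd m)$ such that, for every $l$, the first occurrence $t\ge l$ of $X$, if it exists, satisfies $t<l+\tau$ or $t+\delta\in\Anch_\tau$.
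\end{lemma}
\begin{proof}
Call $a\in[0\dd n-2\tau]$ a \emph{periodic anchor} if $p=\per(T[a\dd a+2\tau))\le\tau/3$, the string $H=T[a\dd a+p)$ is the lexicographically smallest of its rotations, and $HH$ is not a suffix of $T[0\dd a)$. Let $\Anch_\tau$ consist of the periodic anchors and the set $\Sync$ from Theorem~\ref{th:sss}.

Suppose that $a<a'\le a+\tau$ are periodic anchors. Their length-$2\tau$ fragments overlap in at least $\tau$ positions, so they have the same smallest period $p$, and their union has period $p$. Hence they start with the same string $H$, and $p$ divides $a'-a$. If $a'-a\ge2p$, then $HH$ precedes $a'$, which is excluded. Thus $a'=a+p$. Any $\tau$ consecutive positions therefore include at most two periodic anchors, and $|\Anch_\tau|=\Oh(n/\tau)$.

\Part{Components} We store $\Sync$ in the structure of Theorem~\ref{th:tools}(\ref{it:any}). For each multiple $j\le n-2\tau$ of $\tau$ with $p=\per(T[j\dd j+2\tau))\le\tau/3$, we store $p$ and the position $j'\in[j\dd j+p)$ at which the smallest rotation of $T[j\dd j+p)$ starts.

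\Part{Queries} We search for some $s\in\Sync\cap[i\dd i+m-2\tau]$. If it exists, we return $\delta=s-i$. By consistency, $t+\delta\in\Sync$ for every $t\in\Occ(X)$.

Otherwise, by density, every length-$(3\tau-1)$ fragment of $X$ has smallest period at most $\tau/3$. Consecutive such fragments overlap in $3\tau-2\ge\tau$ positions, so they all have the same smallest period $p$, and $\per(X)=p$. For $j=\tau\lceil i/\tau\rceil$, the fragment $T[j\dd j+2\tau)$ lies within $X$. We read $p$ and $j'$ from its entry and return $\delta=(j'-i)\bmod p$. Then $H=X[\delta\dd\delta+p)$ is the smallest of its rotations.

Suppose that the first occurrence $t\ge l$ satisfies $t\ge l+\tau$, and let $a=t+\delta$. The fragment $T[a\dd a+2\tau)=X[\delta\dd\delta+2\tau)$ has smallest period $p$ and starts with $H$. If $HH$ were a suffix of $T[0\dd a)$, then $T[a-2p\dd t+m)$ would have period $p$. Since $a-2p\le t-p$, the position $t-p\ge l$ would be an earlier occurrence of $X$. Hence $a$ is a periodic anchor.
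\end{proof}

\begin{lemma}[Context labels]\label{lm:labels}
For every $\tau\in[1\dd n]$, each position $a$ can be assigned $\Oh(L\tau^{1/8})$ keys, called its \emph{right labels}, so that the following holds. Given a fragment $Y$ with $|Y|\le6\tau$, we can compute in $\Oh(1)$ time at most eight keys such that $Y$ is a prefix of $T[a\dd n)$ if and only if one of them is a right label of $a$. Likewise, there are \emph{left labels} for the condition that $Y$ is a suffix of $T[0\dd a)$. The computation uses $\Oh(n)$ words shared by all $\tau$, and $\Oh(1)$ words for each $\tau$.
\end{lemma}
\begin{proof}
Let $\beta=\lceil(6\tau+1)^{1/8}\rceil$, and write the integers in $[0\dd\beta^8)$ with eight digits in base $\beta$. A \emph{basic set} is obtained by choosing a digit position, fixing all more significant digits, and imposing a lower bound on the chosen digit. Each integer lies in at most $8\beta$ basic sets. Each interval $[z\dd\beta^8)$ is a union of at most eight basic sets, one for each position at which a number can first differ from $z$; the set for the last position also includes $z$. These sets are computable in $\Oh(1)$ time.

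Decompose the suffix tree of $T$ into heavy paths~\cite{ST83}. The path from the root to the leaf of $T[a\dd n)$ meets $\Oh(L)$ heavy paths. For each such heavy path $\pi$, let $d_\pi(a)$ be the minimum of $6\tau$ and the string depth of the lowest node that the two paths share. The right labels of $a$ are the pairs $(\pi,Q)$, where $Q$ is a basic set containing $d_\pi(a)$.

Given $Y$, we find its locus $v$ by Theorem~\ref{th:locus}, and the heavy path $\pi$ containing $v$. The nodes of $\pi$ with string depth at least $|Y|$ are exactly $v$ and its descendants on $\pi$. Hence $a\in\Occ(Y)$ if and only if $d_\pi(a)$ is defined and at least $|Y|$. We return the pairs $(\pi,Q)$ for the basic sets $Q$ forming $[|Y|\dd\beta^8)$.

For left labels, we use the suffix tree of the reverse of $T$ followed by a new symbol.
\end{proof}

\begin{proposition}\label{pr:long}
There is a structure of $\Oh(n)$ words that answers occurrence queries with $m\ge M$ in $\Oh(1)$ time.
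\end{proposition}
\begin{proof}
Let $\tau$ range over the powers of two with $L^3<\tau\le n/3$.

\Part{Components} We store the structures of Theorem~\ref{th:ipm} and Lemma~\ref{lm:labels}, and the structure of Lemma~\ref{lm:anchors} for each $\tau$. For each $\tau$, we also form all triples $(\alpha,\alpha',a)$, where $a\in\Anch_\tau$, $\alpha$ is a left label of $a$, and $\alpha'$ is a right label of $a$. We encode the triples as keys, preserving their lexicographic order, and store them in the structure of Theorem~\ref{th:tools}(\ref{it:any}). Their total number is
\[
\sum_\tau\Oh\Bigl(\frac n\tau\cdot L^2\tau^{1/4}\Bigr)=\Oh\bigl(nL^2/L^{9/4}\bigr)=\Oh(n).
\]

\Part{Queries} Choose the power of two $\tau$ with $3\tau\le m<6\tau$. It lies in the above range because $M\le m\le n$.
\begin{enumerate}
\item Use Theorem~\ref{th:ipm} to look for $X$ in $T[l\dd\min(r,l+\tau-1)+m)$, which is shorter than $2m$. Return an occurrence if there is one.
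\item Obtain $\delta$ from Lemma~\ref{lm:anchors}. By Lemma~\ref{lm:labels}, compute the keys $\alpha$ for the left context $X[0\dd\delta)$ and the keys $\alpha'$ for the right context $X[\delta\dd m)$.
\item For each of the at most $64$ pairs $(\alpha,\alpha')$, search for a stored triple between $(\alpha,\alpha',l+\delta)$ and $(\alpha,\alpha',r+\delta)$, inclusive. If $(\alpha,\alpha',a)$ is found, return $a-\delta$. If all searches fail, answer negatively.
\end{enumerate}
By Lemma~\ref{lm:labels}, a position returned in the last step belongs to $\Occ(X)\cap[l\dd r]$. Conversely, suppose that this set is nonempty, and let $t$ be its minimum. If $t<l+\tau$, the first step succeeds. Otherwise $t+\delta\in\Anch_\tau$, and one of the searches in the last step succeeds.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Use Proposition~\ref{pr:short} if $m<M$ and Proposition~\ref{pr:long} otherwise. The space is $\Oh(nB)$ words, and the query time is $\Oh(h)=\Oh(1+\log\log_B\log n)$. The two special cases follow by taking $B=\Theta(\log^{\epsilon}n)$, with $\epsilon\le1$, and $B=2$.
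\end{proof}

\begin{corollary}\label{cr:report}
With $\Oh(nB)$ words, all $\mathit{occ}$ occurrences of a fragment $x$ in a fragment $y$ can be reported in $\Oh((1+\mathit{occ})h)$ time. For an explicitly given pattern of length $m$, the time is $\Oh(m+(1+\mathit{occ})h)$.
\end{corollary}
\begin{proof}
Whenever a query on $[l\dd r]$ returns a position $t$, we report it and recurse on $[l\dd t)$ and $(t\dd r]$. This makes at most $2\,\mathit{occ}+1$ queries. An explicit pattern is first converted into a matching fragment, if one exists, by descending the suffix tree. With the edges kept in a dictionary, the descent takes $\Oh(m)$ time.
\end{proof}

\begin{remark}\label{rm:leftmost}
Theorem~\ref{th:main} becomes false if we ask for the leftmost occurrence. Belazzougui and Navarro~\cite{BN15} proved that rank queries on a length-$n$ sequence over an alphabet of size $\sigma$ require $\Omega(\log(\log\sigma/\log w))$ time with $nw^{\Oh(1)}$ bits, where $w$ is the word size. For $\sigma=n^{\Theta(1)}$, this is $\Omega(\log\log n)$. In $\Oh(n)$ words, we can store one occurrence and the frequency of each symbol, and the rank of each position among those holding the same symbol. Counting a symbol in $T[0\dd l)$ then reduces to finding its leftmost occurrence in $T[l\dd n)$. The lower bound thus holds already for $|x|=1$.
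\end{remark}

\begin{remark}\label{rm:3d}
Answering occurrence queries in $\Oh(1)$ time with $\Oh(n)$ words would have a geometric consequence, by a reduction of the kind used by Hon, Shah, Thankachan, and Vitter~\cite{HSTV12}. Given $N$ points $(p_1,p_2,p_3)$ in rank space, concatenate the strings $\overline{\mathrm{bin}(p_1)}\,\#\,\mathrm{bin}(p_2)$ in order of $p_3$. Here $\mathrm{bin}$ is the $\lceil\log N\rceil$-bit representation, and the bar denotes reversal. The points whose first two coordinates have prefixes $U$ and $V$ correspond to the occurrences of $\overline U\#V$. A query box therefore splits into $\Oh(\log^2N)$ position-restricted searches, and we could report its $k$ points in $\Oh(\log^3N+k)$ time using $\Oh(N\log N)$ words. The best published space bound that we know for query time $\Oh(\log^{\Oh(1)}N+k)$ is $\Oh(N\log^{1+\epsilon}N)$~\cite{CLP11}. This is evidence of difficulty, not a lower bound.
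\end{remark}

\end{document}
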